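\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\dP}{\mathsf{P}^{dy}}
\newcommand{\dNP}{\mathsf{NP}^{dy}}
\newcommand{\dPH}{\mathsf{PH}^{dy}}
\newcommand{\dBPP}{\mathsf{BPP}^{dy}}
\newcommand{\aP}{\mathsf{aP}^{dy}}
\newcommand{\aBPP}{\mathsf{aBPP}^{dy}}
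\newcommand{\aNP}{\mathsf{aNP}^{dy}}
\newcommand{\oNP}{\mathsf{aNP}^{dy}_{\mathrm{once}}}
\newcommand{\OV}{\mathrm{OV}^{dy}}
\newcommand{\pOV}{{\oplus}\mathrm{OV}^{dy}}

\title{Coarse-Grained Complexity for Amortized Dynamic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Nanongkai and Saranurak [SODA 2020] proved that if dynamic Orthogonal Vectors (OV) has a deterministic bit-probe algorithm with polylogarithmic \emph{worst-case} update time, then so does every problem in the dynamic polynomial hierarchy $\dPH$. They left open whether such a theory exists for \emph{amortized} update time. We develop one and use it to answer three questions.

\textbf{What if dynamic OV is easy only in the amortized sense?} Then every problem in $\dPH$ has polylogarithmic amortized update time. So does every problem with an amortized verifier that lets a proof be tested before it is committed. This holds for deterministic algorithms, and also for bounded-error algorithms whose expected time is guaranteed only against an oblivious adversary.

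\textbf{Can one allow arbitrary amortized verifiers?} No. If proofs cannot be tested, the amortized analogues of $\dP$ and $\dNP$ differ unconditionally, and the latter has no complete problem under reductions. There is a non-explicit problem that can be verified in amortized time $O(\log n)$ but needs amortized time $\Omega(n/\log n)$ to solve.

\textbf{Can a worst-case assumption give amortized lower bounds?} Yes, for counting problems. A word-RAM algorithm that maintains the parity of the number of orthogonal vectors in polylogarithmic amortized time gives randomized polylogarithmic \emph{worst-case} bit-probe algorithms for all of $\dPH$.
\end{abstract}

\part{Extended Abstract}

\section{Introduction}

A dynamic algorithm preprocesses an instance and then maintains an answer while the instance is updated. Its worst-case update time bounds the cost of each update. Its amortized update time bounds only the average cost over a sequence. Amortized bounds are often much easier to achieve. For minimum spanning forest and $2$-edge connectivity, polylogarithmic amortized bounds \cite{HLT01} came more than twenty years before randomized worst-case ones \cite{MPY26}. An explanation of why a problem is hard should therefore cover amortized algorithms.

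Unconditional cell-probe lower bounds for explicit problems are still only about $\log^2 n$ \cite{Ko26a,Ko26b}. Bhattacharya, Nanongkai and Saranurak \cite{BNS20} took a structural approach instead. They defined classes $\dP\subseteq\dNP\subseteq\dPH$ in the bit-probe model. Their main theorem says that dynamic OV is $\dNP$-complete, and that $\dP=\dNP$ implies $\dP=\dPH$. All of this concerns worst-case time. They list an amortized counterpart as a major open problem \cite[Section~4]{BNS20}.

\paragraph{Example: Subset Union.} We are given sets $X_1,\dots,X_n$, which updates switch on and off. We must report whether the active sets cover the universe. An algorithm for dynamic OV can test whether a given element is covered. If this test has polylogarithmic worst-case time, it is a shallow decision tree over the memory of the algorithm. The statement ``some element fails the test'' is then a narrow DNF formula over that memory, and a second instance of OV maintains it.

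With an amortized algorithm, one test may take polynomial time, and the formula may have exponential size. The amortized bound does not directly help. It concerns the tests that we perform, whereas the formula refers to all the tests that we could perform.

\paragraph{Our Main Contributions.} (I) We overcome this obstacle and prove completeness and the collapse of the hierarchy for amortized algorithms, deterministic or randomized. (II) We show that our one requirement on amortized verifiers cannot be dropped. (III) For the parity version of OV we obtain a worst-case conclusion from an amortized hypothesis.

We do not resolve the conjecture $\dP\ne\dNP$, and we do not obtain (III) for the decision version of OV. As in the main theorem of \cite{BNS20}, the algorithms that we construct are nonuniform bit-probe algorithms.

\paragraph{Paper Organization.} Section~\ref{sec:results} states the results. Sections~\ref{sec:related} and~\ref{sec:open} discuss earlier work and open problems, and Section~\ref{sec:overview} outlines the main proof. Part~\ref{part:model} gives the definitions. Parts~\ref{part:complete}, \ref{part:once} and~\ref{part:worst} prove (I), (II) and (III).

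\section{Our Contributions in Detail}\label{sec:results}

An instance of $\OV$ consists of a fixed list $v_1,\dots,v_m\in\{0,1\}^m$, each vector having at most $\log m$ ones, and a vector $u\in\{0,1\}^m$. An update flips an entry of $u$. The question is whether some $v_j$ has support disjoint from that of $u$. The problem $\pOV$ asks for the parity of the number of such $j$. (The version in \cite{BNS20} allows $\polylog(m)$ ones, so assuming an algorithm for ours is no stronger.)

Let $\aP$ be the class of problems for which a deterministic algorithm handles any $T\le\poly(n)$ operations with $T\cdot\polylog(n)$ probes in total, from any initial instance. Let $\aBPP$ be its bounded-error version, with expected cost and an oblivious adversary. In hypotheses we accept a weaker guarantee. A \emph{relaxed} algorithm may spend an additional polynomial number of probes over the whole sequence.

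\subsection{Completeness and Collapse}

A verifier receives a short proof with each update and returns a verdict and a reward. It must never accept a NO-instance. It must accept a YES-instance if every proof so far has maximized the reward. In $\dNP$ the verifier has polylogarithmic worst-case time. Hence one can \emph{test} a proof: run the verifier, note its output and undo its writes.

We let $\aNP$ consist of the problems whose verifier supports tests as operations, with polylogarithmic amortized time over all operations. A single test may be very slow. This class contains $\dNP$ and all decision problems in $\aP$.

Finally, if $\Q$ is a problem whose queries are pairs $(z,\pi)$ of polylogarithmic length, then $\max\Q$ asks, given $z$, for the $\pi$ with the largest answer.

\begin{theorem}\label{thm:main}
Let $\C$ be $\aP$ or $\aBPP$. The following are equivalent.
\begin{enumerate}
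\item $\OV$ has a relaxed algorithm (deterministic if $\C=\aP$, randomized if $\C=\aBPP$).
\item $\Q\in\C$ implies $\max\Q\in\C$.
\item $\aNP\subseteq\C$.
\item $\dPH\subseteq\C$.
\end{enumerate}
\end{theorem}

For problems in $\dNP$ itself, an amortized conclusion can essentially be read off the reduction in \cite{BNS20}. The new content is closure under maximization, which gives the result for amortized verifiers and for the higher levels of the hierarchy.

Subset union, 3-vs-4 diameter and $k$-edge connectivity for polylogarithmic $k$ lie in $\dPH$. Moreover, $\OV$ reduces to the first two with polynomial size and polylogarithmically many updates per update \cite{AV14,BNS20}. This gives the following.

\begin{cor}
Let $\C$ be $\aP$ or $\aBPP$. If one of $\OV$, subset union and 3-vs-4 diameter is in $\C$, then all three are, and so is $k$-edge connectivity for $k=\polylog(n)$.
\end{cor}

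\subsection{Verifiers without Tests}

One could instead just replace ``worst-case'' by ``amortized'' in the definition of $\dNP$. Call the resulting class $\oNP$, since its verifier examines only one proof per update.

\begin{theorem}\label{thm:once}
For every dynamic decision problem $\Or$ there is a decision problem $\D\in\oNP$ with the following properties.
\begin{enumerate}
\item $\D$ has a deterministic verifier with one-bit proofs and amortized time $O(\log n)$.
\item Every bounded-error algorithm for $\D$, even with an oracle for $\Or$, has expected cost $\Omega(n^2/\log n)$ on some sequence of at most $n$ operations.
\end{enumerate}
Hence $\oNP\not\subseteq\aBPP$, and $\oNP$ has no complete problem, even under randomized reductions with polylogarithmic amortized time.
\end{theorem}

The problem $\D$ is insertion-only and is obtained by counting. The theorem says nothing about explicit problems.

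\subsection{From Amortized to Worst-Case Time}

Let $\dBPP$ be the bounded-error version of $\dP$, with worst-case update time.

\begin{theorem}\label{thm:parity}
Suppose that $\pOV$ has a relaxed randomized algorithm. Then every problem in $\dPH$ has a bounded-error algorithm in which each individual operation has polylogarithmic expected cost. If the assumed algorithm runs on a word RAM, then $\dPH\subseteq\dBPP$.
\end{theorem}

\begin{cor}\label{cor:count}
Assume $\dNP\not\subseteq\dBPP$. Then no bounded-error word-RAM algorithm with polynomial space and polylogarithmic expected amortized update time maintains the number of nodes reachable from a source, or the value of a maximum $st$-flow in a capacitated graph, under insertions and deletions of directed edges. This holds for arbitrary preprocessing time.
\end{cor}

\section{Related Work}\label{sec:related}

The closest work is \cite{BNS20}. We use its notion of rewards and three of its devices: writing shallow decision trees as DNF clauses, finding the best clause by binary search, and hardwiring a large initial memory. Amortized cell-probe lower bounds of order $(\log n/\log\log n)^2$ were proved by Weinstein and Yu \cite{WY16} for weighted range counting and by Ko \cite{Ko26b} for a Boolean problem.

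Several other ingredients are borrowed. Performing expensive operations until none is left is a folklore argument about amortized bounds. Our way of combining copies resembles boosting by filtering \cite{Sch90}. We reduce randomness as Newman does \cite{New91}, sample by isolation \cite{VV86}, and use the correspondence between alternation and constant-depth circuits \cite{FSS84}. The counting in Theorem~\ref{thm:once} follows Miltersen's argument for random static problems \cite{Mil93}.

Theorem~\ref{thm:parity} uses the random self-reducibility of polynomials \cite{BF90,Lip91}. Worst-case to average-case reductions are known for static OV \cite{BRSV17} and for dynamic subgraph counting \cite{HLS22}. Here we use self-reducibility to remove amortization. The last step, from expected cost per operation to worst-case cost, is the buffering argument of Bernstein, Forster and Henzinger \cite{BFH19}.

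\section{Future Directions}\label{sec:open}

Does $\OV\in\aP$ imply $\OV\in\dP$? If so, the conjecture $\dP\ne\dNP$ alone would exclude deterministic amortized algorithms for OV. Our proof for $\pOV$ hides the input from the algorithm, and we know no way to do so for the decision problem. It is also open whether Theorem~\ref{thm:once} holds for a problem whose updates can be undone, and whether Theorem~\ref{thm:main} has an analogue for update time $n^{o(1)}$.

\section{An Overview of the Completeness Proof}\label{sec:overview}

Let $\A$ be an amortized algorithm for $\Q$. Call a query \emph{slow} if it would cost more than a polylogarithmic threshold $b$ in the current state of $\A$. Whether a query is slow is decided by a tree of depth $b$. So the OV algorithm can find a slow query, if there is one.

If $\A$ is deterministic, we keep performing slow queries until none remains. The amortized bound limits their total number. Afterwards every query is answered by a shallow tree, and the OV algorithm can maximize over all of them.

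This fails if $\A$ is randomized. Which queries are slow depends on the coins of $\A$, so we would be acting as an adaptive adversary. Even the decision when to stop depends on those coins. We therefore use a chain of independent copies. Each copy receives queries sampled from those that are slow for all \emph{earlier} copies, so its input is independent of its own coins. It stops after a random number of samples. In most rounds it then handles at least half of the remaining queries quickly.

The exceptional rounds are passed down the chain. The copies form phases, and those in phase $i$ receive about $2^i$ samples in each round that reaches them. We show that in expectation only a $2^{-i}$ fraction of the rounds reach phase $i$. Thus all phases obey the same cost bound, and $O(\log n)$ phases suffice.

\part{Amortized Complexity Classes (in the Bit-probe Model)}\label{part:model}

\section{The Models}

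All objects come in families indexed by $n$, which we take to be large. Polynomial and polylogarithmic bounds refer to $n$ unless stated otherwise. \emph{Quasi-polynomial} means $2^{\polylog(n)}$.

\paragraph{Query problems.} A \emph{query problem} $\Q$ has initial instances of $\poly(n)$ bits, updates of $\polylog(n)$ bits, and a prefix-closed set of legal \emph{histories} $h=(I_0,u_1,\dots,u_t)$. For each legal $h$ and each query $q\in\{0,1\}^{\ell}$, where $\ell=\polylog(n)$, it specifies an answer $\Q(h,q)$. This is a nonnegative integer of $\polylog(n)$ bits. An \emph{operation} is an update or a query. Queries may be asked at any time and are not part of the history.

A dynamic decision problem $\D$ is the case of a single query, whose answer $\D(I_t)\in\{0,1\}$ depends on the current instance $I_t$. If the queries of $\Q$ are pairs $(z,\pi)$, then $\max\Q$ has the same histories, and its answer to $z$ is the lexicographically largest pair $(\Q(h,(z,\pi)),\pi)$.

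\paragraph{Algorithms.} An algorithm has a memory of $S=\poly(n)$ bits, initialized by an arbitrary function of $I_0$. For each operation it has a decision tree whose nodes read or write memory bits and whose leaves give the answer. The \emph{cost} is the number of reads and writes. Preprocessing is free. A randomized algorithm may also make random choices, during preprocessing and during operations.

By remembering reads and postponing writes, any operation can be implemented at cost at most $2S$. In \cite{BNS20} operations and answers pass through the memory, which changes the cost of an operation by only $\polylog(n)$.

\begin{defn}
A query problem is in $\aP$ if for every polynomial \emph{horizon} $H$ there are a \emph{rate} $a=\polylog(n)$ and a deterministic algorithm with the following guarantee. From any initial instance, every legal sequence of $T\le H$ operations is answered correctly at total cost at most $aT$.

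The class $\aBPP$ is defined in the same way with randomized algorithms. For each fixed initial instance and sequence, the expected cost must be at most $aT$, and each answer must be wrong with probability at most $1/3$.
\end{defn}

We take $a\ge1$. Requiring every single operation to have cost $\polylog(n)$, for all outcomes of the coins, gives $\dP$ and $\dBPP$.

\begin{defn}
An algorithm for $\OV$ or $\pOV$ is \emph{relaxed} if there are $P=\poly(m)$ and $a=\polylog(m)$ such that every fixed sequence of $T\le P+m$ updates has (expected) cost at most $P+aT$. After each of these updates it must give the correct answer (with probability at least $2/3$).
\end{defn}

\section{The Classes and Their Basic Properties}

A \emph{proof system} with horizon $H$ for a decision problem $\D$ is a map of the following kind. It takes $I_0$ and a sequence $(u_1,\pi_1),\dots,(u_t,\pi_t)$ with $1\le t\le H$, in which the updates are legal and the proofs are arbitrary strings of a fixed polylogarithmic length. It returns a verdict $\acc_t\in\{0,1\}$ and a reward $y_t$ of $\polylog(n)$ bits. We require that $\acc_t\le\D(I_t)$ always. We also require that $\acc_t=\D(I_t)$ if each $\pi_j$ maximizes $y_j$ given everything before it. The answer for $I_0$ can be computed during preprocessing, so we ignore it.

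Each class below asks for such a proof system for every polynomial $H$.
\begin{itemize}
\item For $\dNP$, a deterministic algorithm computes $(y_t,\acc_t)$ on receiving $(u_t,\pi_t)$, at polylogarithmic worst-case cost.
\item For $\oNP$, it does so at total cost $T\cdot\polylog(n)$ for the first $T$ steps, for every $T\le H$.
\item For $\aNP$, the following query problem is in $\aP$. Its updates are $u_1,\pi_1,u_2,\pi_2,\dots$, in this order. A query $\pi$ asked between $u_t$ and $\pi_t$ returns the pair $(y_t,\acc_t)$ that the choice $\pi_t=\pi$ would produce. At other times it returns $0$.
\end{itemize}
Undoing writes shows that $\dNP\subseteq\aNP$, and clearly $\aNP\subseteq\oNP$.

Following \cite{BNS20}, let $\Sigma^{dy}_1=\dNP$. The class $\Sigma^{dy}_{i+1}$ is defined like $\dNP$, but the verifier may update instances of a problem in $\Sigma^{dy}_i$ and learn their answers from an oracle. We use the convention that there are at most polynomially many such instances, of polynomial size, all created during preprocessing. Like any algorithm, an oracle is relied on only for a number of updates polynomial in the size of its instance. The class $\dPH$ consists of the problems in the classes $\Sigma^{dy}_i$ and their complements.

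We need three facts about randomized algorithms. A \emph{tape} fixes all random choices, for preprocessing and for each position in the sequence of operations.

\begin{lemma}\label{lem:tapes}
Consider a randomized algorithm with polynomial horizon, rate $a$ and error at most $0.35$, whose memory may have any size. Suppose that its total cost never exceeds $B=\poly(n)$. Then there is a list of $K=\poly(n)$ tapes such that, with a uniformly random tape from the list, $T$ operations have expected cost at most $aT+1$ and the error is at most $0.4$.
\end{lemma}

\begin{proof}
Draw $K$ independent tapes, and fix an initial instance and a sequence of operations. By Hoeffding's inequality, the average cost exceeds its expectation by more than $1$ with probability at most $e^{-2K/B^2}$. The last answer is wrong for more than $0.4K$ tapes with probability at most $e^{-K/200}$. There are $2^{\poly(n)}$ instances and sequences, so a union bound succeeds for a polynomial $K$. We may take $K$ to be a power of two.
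\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Q\in\aBPP$, let $H$ be polynomial and let $L=\polylog(n)$. Then $\Q$ has an algorithm with horizon $H$, polylogarithmic rate and error at most $2^{-L}$ that makes random choices only during preprocessing.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tapes} with $B=2SH$. Store the index of the chosen tape and the number of operations so far in memory, and hardwire the tapes into the decision trees. Run $O(L)$ independent copies and take the bitwise majority of their answers.
\end{proof}

\begin{lemma}[Subroutines]\label{lem:sub}
Let $\C$ be $\aP$ or $\aBPP$. Suppose that for every polynomial horizon, $\Q$ has an algorithm of polylogarithmic rate that uses an exact oracle for some $\Q'\in\C$, at unit cost per operation. Suppose that it never makes more than $B=\poly(n)$ probes and calls in total. If it is deterministic (for $\aP$) or has error at most $1/4$ (for $\aBPP$), then $\Q\in\C$.
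\end{lemma}

\begin{proof}
Replace the oracle by an algorithm $\A'$ for $\Q'$ with horizon $B$. This settles the deterministic case.

In the randomized case, give $\A'$ independent coins and error $2^{-\log^2n}$, and stop the caller if it exceeds $B$ steps. Compare the real run with an \emph{ideal run}, in which $\A'$ receives the calls but the caller uses the exact answers. In the ideal run the input of $\A'$ is independent of its coins. So its expected cost is at most its rate times the expected number of calls, and it makes some error with probability at most $\delta=B2^{-\log^2n}$. Without such an error the two runs coincide. Thus the error grows by at most $\delta$. The expected cost grows by at most $2SH\delta=o(1)$, where $S$ is the total space and $H$ is the horizon.
\end{proof}

\part{Amortized Completeness (in the Bit-probe Model)}\label{part:complete}

In Sections~\ref{sec:select} and~\ref{sec:max} we fix $\C\in\{\aP,\aBPP\}$ and assume item~1 of Theorem~\ref{thm:main}.

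\section{Selection: an Intermediate Problem}\label{sec:select}

For a fixed function $F$ on $N=\poly(n)$ bits, let $\Eval(F)$ be the problem of maintaining $F(x)$ while bits of $x$ are flipped. We first remove the additive term from a relaxed bound.

\begin{lemma}\label{lem:warm}
Suppose that an algorithm for $\Eval(F)$ is in a (possibly random) state with current input $x$, from which every sequence of $T\le P/a+2H$ flips has expected cost at most $P+aT$. Then there is a fixed sequence $w$ of at most $P/a$ flips that returns to $x$, after which every sequence of $T\le H$ flips has expected cost at most $4aT$.
\end{lemma}

\begin{proof}
Among the sequences of length at most $P/a+2H$ that return to $x$, choose $w$ to maximize $e(w)=\E[\mathrm{cost}(w)]-2a|w|$. The empty sequence shows that $0\le e(w)\le P-a|w|$, so $|w|\le P/a$. Let $v$ have length $T\le H$, and let $\bar v$ be its reverse. Then $wv\bar v$ is also a candidate, so $e(wv\bar v)\le e(w)$. Hence $v\bar v$, and therefore $v$, has expected cost at most $4aT$ after $w$.
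\end{proof}

\begin{lemma}\label{lem:dnf}
If $F$ is a DNF formula of polylogarithmic width, then $\Eval(F)\in\C$.
\end{lemma}

\begin{proof}
Fix a polynomial horizon $H$.

\emph{Encoding.} Use a coordinate $(i,c)$ for each literal ``$x_i=c$'', and set $u_{(i,c)}=1$ when the literal is false. Represent a clause by the indicator vector of its literals. The clause is true exactly when this vector is orthogonal to $u$. There are quasi-polynomially many distinct clauses. Choose a quasi-polynomial $m\ge2^{\log^2n}$ that exceeds their number and for which $\log m$ exceeds the width. Pad the dimension to $m$, fix $u_m=1$, and pad the list with copies of the $m$th unit vector. Let $P$ and $a$ be the parameters of the relaxed algorithm at this size; note that $a=\polylog(n)$. A flip of $x$ is two flips of $u$. So any $T\le(P+m)/2$ flips of $x$ have expected cost at most $P+2aT$.

\emph{Removing the additive term.} Start at $x=0$ and apply Lemma~\ref{lem:warm} with parameters $P$, $2a$ and $m/4$. We reach a possibly random state $\sigma_0$, from which any $T\le m/4$ flips have expected cost at most $a_1T$, where $a_1=8a$.

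Given the actual initial input $x$, start from $\sigma_0$ and flip the ones of $x$. From here, $T\le N+2H$ further flips have expected cost at most $a_1N+a_1T$, because $2N+2H\le m/4$. Apply Lemma~\ref{lem:warm} again. After at most $N$ more flips, every sequence of $T\le H$ flips has expected cost at most $4a_1T$. All of this is done during preprocessing. A query returns the stored answer from the last flip, or initially $F(x)$.

\emph{Reducing the space.} At most $2N+H$ flips occur after $\sigma_0$. If they take more than $B=100a_1(2N+H)$ probes, stop simulating and answer $0$ from then on. This never happens in the deterministic case. In the randomized case it adds at most $1/100$ to the error, and Lemma~\ref{lem:tapes} leaves polynomially many tapes.

For each tape, $\sigma_0$ is a fixed string that does not depend on $x$. Hardwire these strings into the decision trees. Store the tape index, the counters, and the at most $B$ bits written since $\sigma_0$. Keep these bits in a binary trie keyed by their addresses, which have $O(\log m)$ bits. Each probe is now simulated at cost $\polylog(n)$, and the space is $\poly(n)$. In the randomized case, a majority vote brings the error back below $1/3$.
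\end{proof}

A \emph{shallow tree} is a read-only decision tree of polylogarithmic depth whose leaves carry integers of $\polylog(n)$ bits. Let $R_{z,\pi}$ be a family of shallow trees over $x\in\{0,1\}^{\poly(n)}$, indexed by strings of polylogarithmic length. In its \emph{selection problem}, an update flips a bit of $x$, and a query $z$ asks for the lexicographically largest pair $(R_{z,\pi}(x),\pi)$. The nonempty range of $\pi$ may depend on $z$.

\begin{lemma}\label{lem:select}
Every selection problem is in $\C$.
\end{lemma}

\begin{proof}
Let $F(x,z,\theta)$ say that $(R_{z,\pi}(x),\pi)\ge\theta$ for some $\pi$. For each $z$, $\theta$, $\pi$ and each leaf of $R_{z,\pi}$ that meets this inequality, form a clause that fixes $z$, $\theta$ and the bits read on the way to the leaf. This writes $F$ as a DNF formula of polylogarithmic width. To answer a query, write $z$ into the input of $\Eval(F)$ and do binary search on $\theta$. This takes $\polylog(n)$ operations. Now apply Lemmas~\ref{lem:dnf} and~\ref{lem:sub}.
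\end{proof}

\section{Closure under Maximization}\label{sec:max}

Let $\Q\in\C$ have query length $\ell$, and fix a polynomial horizon $H$ for $\max\Q$. We call the processing of the $t$th operation of $\max\Q$ \emph{round} $t$.

We run copies of an algorithm $\A$ for $\Q$ that makes no random choices after preprocessing. Given a threshold $b=\polylog(n)$, a query is \emph{slow} for a copy if it would cost more than $b$ in the current state of that copy. The \emph{trial} of a query simulates it for at most $b$ probes, remembering writes instead of performing them. It returns the answer or reports that the query is slow. A trial is thus a shallow tree over the memory of the copy.

By Lemmas~\ref{lem:select} and~\ref{lem:sub}, we may use an exact oracle for one selection problem over the joint memory of the copies. We call it the \emph{selector}. Its query specifies which of the tasks below is wanted. Whenever a copy changes a bit, we report the change to the selector.

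\subsection{Deterministic Algorithms}

Let $\A$ have horizon $2H+1$ and rate $a$. Set $b=2a$ and use one copy. A round proceeds as follows.
\begin{enumerate}
\item If the operation is an update, perform it on $\A$.
\item While the selector finds a slow query, perform that query on $\A$ in full.
\item If the operation is a query $z$, ask the selector to maximize the result of the trial of $(z,\pi)$ over $\pi$.
\end{enumerate}
Suppose that $T+1$ slow queries are performed within the first $T\le H$ rounds. By then $\A$ has executed at most $2T+1$ operations at a cost above $2a(T+1)$, which is impossible. So the first $T$ rounds give $\A$ at most $2T$ operations and cost $O(aT)$, including calls to the selector. In step~3 no query is slow. Every trial is then a legal next operation within the horizon, and so returns the correct answer. Hence $\max\Q\in\aP$.

\subsection{Randomized Algorithms}

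\paragraph{Parameters.} Let $r$ be the least power of two with $r\ge4(\ell+1)$, and put
\[
I=\lceil\log(10H)\rceil,\qquad \Lambda=I(\ell+1).
\]
By Lemma~\ref{lem:normal}, choose $\A$ with horizon $H(1+r2^I)+1$ and error at most $2^{-\ell}/(10\Lambda)$. Let $a$ be its rate, and set
\[
b=16\,a\,r(r+1).
\]
Initialize independent copies $\A_1,\dots,\A_\Lambda$. Divide them into \emph{phases} $0,\dots,I-1$ of $\ell+1$ consecutive copies each.

In each round the copies take turns in order. Let $U_\lambda(t)$ be the set of queries that are slow for all of $\A_1,\dots,\A_\lambda$ after their turns in round $t$. In particular, $U_0(t)=\{0,1\}^\ell$.

\paragraph{Sampling.} To draw a \emph{sample} from a nonempty set $U\subseteq\{0,1\}^\ell$, choose a fresh pairwise independent hash function $f:\{0,1\}^\ell\to\{0,\dots,2^{\ell+2}-1\}$ and return an element of $U$ with the least hash value. Affine maps over $\F_{2^{\ell+2}}$ give such functions with $O(\ell)$-bit descriptions.

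For $U=U_{\lambda-1}(t)$ this takes one call to the selector. The tree indexed by $(\lambda,f)$ and $q$ runs the trials of $q$ on the first $\lambda-1$ copies. It returns $2^{\ell+2}-f(q)$ if all of them report that $q$ is slow, and $0$ otherwise. Its depth is at most $\Lambda b$. Such a call also tells us whether $U$ is empty.

\begin{claim}\label{cl:sample}
If $U'\subseteq U$ and $|U'|\ge|U|/2$, then a sample from $U$ lies in $U'$ with probability at least $1/16$.
\end{claim}

\begin{proof}
Choose a power of two $p$ with $1/4<p|U|\le1/2$. Then $p2^{\ell+2}$ is an integer. By pairwise independence, a given $q\in U'$ is the only element of $U$ with hash value below $p2^{\ell+2}$ with probability at least $p(1-p|U|)\ge p/2$. These events are disjoint, and $|U'|p/2\ge1/16$.
\end{proof}

\paragraph{The algorithm.} The turn of a copy $\A_\lambda$ of phase $i$ in round $t$ is as follows.
\begin{enumerate}
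\item If the operation is an update, perform it on $\A_\lambda$.
\item If $U_{\lambda-1}(t)\ne\emptyset$, choose $J$ uniformly from $\{0,\dots,r2^i-1\}$. Draw $J$ independent samples from $U_{\lambda-1}(t)$ and perform them on $\A_\lambda$ in full.
\end{enumerate}
If the operation is a query $z$, then after all turns we ask the selector to maximize over $\pi$ the following value. It is the result of the trial of $(z,\pi)$ on the first copy for which this query is not slow, or $0$ if there is no such copy.

The operations given to $\A_\lambda$ are determined by the input, our own random choices and the coins of $\A_1,\dots,\A_{\lambda-1}$. \emph{They are therefore independent of the coins of $\A_\lambda$.} Their number is less than the horizon of $\A$. So we may condition on them and apply the guarantees of $\A$.

\begin{lemma}\label{lem:phases}
Fix $T\le H$. For $0\le i\le I$, let $X_i$ be the number of rounds $t\le T$ with $U_{i(\ell+1)}(t)\ne\emptyset$. Then $\E X_i\le2^{-i}T$. Moreover, each copy receives at most $(r+1)T$ operations in expectation during the first $T$ rounds.
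\end{lemma}

\begin{proof}
We have $X_0=T$. Suppose that the bound holds for some $i<I$. Let $\A_\lambda$ be in phase $i$, and put $k=r2^i$. This copy receives at most $T+kX_i$ operations, which is at most $(r+1)T$ in expectation. Its expected cost is therefore at most $a(r+1)T$. Let $Z_t$ count the samples in round $t$ that are slow for $\A_\lambda$ when they are performed on it. Each costs more than $b$, so
\begin{equation}\label{eq:slow}
\sum_{t\le T}\E Z_t\le\frac{a(r+1)T}{b}=\frac{T}{16r}.
\end{equation}

Say that $\A_\lambda$ \emph{fails} in round $t$ if $|U_\lambda(t)|>|U_{\lambda-1}(t)|/2$. This requires $U=U_{\lambda-1}(t)$ to be nonempty. Condition on everything that precedes step~2 of this turn, and suppose that $U\ne\emptyset$. Imagine that $k$ samples are drawn in advance, independently of $J$. Let $\beta_j$ be the probability that more than half of $U$ is slow for $\A_\lambda$ after the first $j$ of them are performed. Then
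\[
\Pr[\text{failure}]=\frac1k\sum_{j=0}^{k-1}\beta_j .
\]
Sample $j+1$ is performed exactly when $J>j$, and it is independent of the earlier samples. By Claim~\ref{cl:sample},
\[
\E Z_t\ge\sum_{j=0}^{k-1}\frac{k-1-j}{k}\cdot\frac{\beta_j}{16}.
\]
All but $2^i$ values of $j$ satisfy $k-1-j\ge2^i$. Hence, under our conditioning,
\[
\Pr[\text{failure}]\le\frac1r+16\cdot2^{-i}\,\E Z_t .
\]
Remove the conditioning and sum over $t$. At most $X_i$ rounds have $U\ne\emptyset$. So by \eqref{eq:slow} the expected number of failures of $\A_\lambda$ is at most
\[
\frac{\E X_i}{r}+\frac{2^{-i}T}{r}\le\frac{2\cdot2^{-i}T}{r}.
\]
If no copy of phase $i$ fails in round $t$, then a set of at most $2^\ell$ queries is halved $\ell+1$ times and becomes empty. Therefore $\E X_{i+1}\le(\ell+1)\cdot2\cdot2^{-i}T/r\le2^{-i-1}T$.
\end{proof}

\paragraph{Cost and correctness.} By Lemma~\ref{lem:phases}, the first $T$ rounds have expected cost $O(\Lambda arT)$, including calls to the selector. The space is polynomial. So is the largest possible cost, since an operation of $\A$ costs at most twice its space.

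Fix a round $t$. By Lemma~\ref{lem:phases}, $\Pr[U_\Lambda(t)\ne\emptyset]\le2^{-I}H\le1/10$. A completed trial of a fixed query $q$ on $\A_\lambda$ returns what $\A_\lambda$ would answer if $q$ were its next operation. The sequence extended by $q$ is still independent of the coins of $\A_\lambda$. A union bound over the $\Lambda2^\ell$ pairs $(\lambda,q)$ shows that some completed trial is wrong with probability at most $1/10$. Outside these two events, the selector maximizes the true answers. The error is thus at most $1/5$, and Lemma~\ref{lem:sub} gives $\max\Q\in\aBPP$.

This proves that item~1 of Theorem~\ref{thm:main} implies item~2.

\section{Collapse of the Dynamic Polynomial Hierarchy}

A \emph{shallow circuit} has polynomially many inputs, constant depth and quasi-polynomial size. It uses NOT gates and AND and OR gates of unbounded fan-in. In its \emph{gate problem}, an update flips an input and a query asks for the value of a named gate.

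\begin{lemma}\label{lem:gates}
If $\C$ is closed under maximization, then the gate problem of every family of shallow circuits is in $\C$.
\end{lemma}

\begin{proof}
Let $\Q_d$ be the gate problem restricted to gates of depth at most $d$; other queries return $0$. Storing the input solves $\Q_0$. Up to negating all its arguments or its value, a nonconstant gate $g$ of depth at most $d+1$ is an OR of gates of depth at most $d$. Let the query $(g,\pi)$ return the $\pi$th argument of this OR, or $0$ if there is none. It is answered by at most one query to $\Q_d$, and maximizing over $\pi$ gives the value of $g$. So $\Q_d\in\C$ implies $\Q_{d+1}\in\C$. We apply this a constant number of times.
\end{proof}

\begin{lemma}\label{lem:ph}
Let $\D\in\dPH$ and let $H$ be polynomial. Then $\D$ is solved for $H$ updates by a deterministic procedure of the following form. It keeps a memory $x$ of polynomial size, initialized as a function of $I_0$. On an update $u$ it makes polylogarithmically many writes and gives an answer. For each $u$, every bit of the list of writes and of the answer is computed from $x$ by a shallow circuit.
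\end{lemma}

\begin{proof}
The statement is preserved by complementation. So let $\D\in\Sigma^{dy}_i$, and use induction on $i$. Take a verifier for $\D$. If $i>1$, replace each oracle instance by the procedure given by induction. Let $x$ consist of the memories of the verifier and of these procedures.

Fix an update $u$ and a proof $\pi$. A \emph{transcript} $\tau$ of the verifier's step lists the outcome of each read and, for each oracle call, the writes and the answer of the procedure. It has polylogarithmic length. The triple $(u,\pi,\tau)$ determines all addresses, oracle updates and writes, as well as the verdict and the reward.

Let $E_{\pi,\tau}(x)$ say that $\tau$ is the actual transcript on $x$. This is an AND of polylogarithmically many conditions. The condition for a read is a literal of $x$ or a constant. The conditions for an oracle call concern the outputs of the circuits given by induction, with the bits written earlier in $\tau$ replaced by constants. So $E_{\pi,\tau}$ has a shallow circuit.

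Order the pairs $(\pi,\tau)$ by decreasing reward, breaking ties in a fixed way. Our procedure carries out the writes of the first pair for which $E_{\pi,\tau}(x)$ holds, and outputs its verdict. It thereby runs the verifier on reward-maximizing proofs, so it is correct. A pair is chosen if its condition holds and all earlier ones fail, and each output bit is an OR of such events. There are quasi-polynomially many pairs, and the depth grows by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:max} shows that 1 implies 2.

Assume 2. For $\D\in\aNP$, let $\Q$ be the query problem of its proof system, with the reward in the most significant bits of the answer. On an update $u_t$, pass $u_t$ to $\max\Q$ and query it. This returns a reward-maximizing proof $\pi_t$ and its verdict. Output the verdict and pass $\pi_t$ as the next update. Lemma~\ref{lem:sub} gives $\D\in\C$, so 3 holds.

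For $\D\in\dPH$, put the quasi-polynomially many circuits of Lemma~\ref{lem:ph} side by side. They form one shallow circuit. Each update of $\D$ takes polylogarithmically many queries and updates of its gate problem. Lemmas~\ref{lem:gates} and~\ref{lem:sub} give $\D\in\C$, so 4 holds.

Finally, $\OV\in\dNP$. The proof is an index $j$, and the verifier gives verdict and reward $1$ if $u$ vanishes on the support of $v_j$, and $0$ otherwise. Thus each of 3 and 4 gives $\OV\in\C$, which implies 1 with $P=0$.
\end{proof}

\part{Verifiers without Tests}\label{part:once}

\section{Proof of Theorem~\ref{thm:once}}

An amortized verifier can afford one expensive check, and the prover can say when to make it. An algorithm without a prover has to keep checking.

\paragraph{The problem.} Put $N=\lfloor n/6\rfloor$, $k=\lceil3\log N\rceil$, $M=2^k$ and $R=\lfloor N/k\rfloor$. We will choose a function $g:\{0,1\}^N\times\{0,1\}^k\to\{0,1\}$.

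An instance is a binary word of length at most $3N$, and an update appends a bit. We encode each position by two bits, with $00$ for an empty position, so an update flips one bit of the encoding. Strings that encode no word are NO-instances without updates. A word is read as a string $x$ of $N$ bits, then $N$ ignored bits, and then blocks $q_1,q_2,\dots$ of $k$ bits. It is a YES-instance if $g(x,q_i)=1$ for some complete block $q_i$.

\paragraph{The verifier.} The verifier stores the word, its length and a status, which is \emph{open}, \emph{yes} or \emph{dead}. The status starts as yes on a YES-instance and as open otherwise. The verdict is $1$ exactly when the status is yes. Once the status is yes or dead, it stays so and all rewards are $0$.

While the status is open, the proof $0$ earns reward $1$. The proof $1$ claims that a block $q$ with $g(x,q)=1$ has just been completed. The verifier checks this. A true claim earns reward $2$ and sets the status to yes. A false claim earns reward $0$ and sets it to dead. A NO-instance is never accepted, and reward-maximizing proofs make the claim at the first moment when it is true. So this is a proof system.

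The verifier evaluates $g$ at most once. If the initial word has length at least $N$, preprocessing stores the $M=O(N^3)$ values $g(x,\cdot)$, and the check costs $O(\log n)$. Otherwise the verifier reads $x$ at cost $N$. In that case at least $N$ updates precede the completion of the first block. Either way, $T$ updates cost $O(T\log n)$.

\paragraph{Choosing $g$.} We allow algorithms to use quasi-polynomially many instances of $\Or$, of quasi-polynomial size, created during preprocessing. A call is described by $\polylog(n)$ bits and has unit cost. An illegal call has no effect and returns $0$. A \emph{state} consists of the memory and the current oracle instances.

A \emph{predictor} consists of the following data, in which each probe or call is described by at most $\sqrt N$ bits:
\begin{itemize}
\item an initial state of at most $2^{\sqrt N}$ bits;
\item for each $x$, a list of at most $N^2$ writes and calls, which turns the initial state into a state $\sigma_x$;
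\item for each $q$, a decision tree of depth at most $N/2$, with probes and calls at its nodes and bits at its leaves.
\end{itemize}
Its prediction for $(x,q)$ is the output of the tree for $q$ on $\sigma_x$. Since $M\ge N^3$, a predictor is described by
\[
O\bigl(2^{\sqrt N}+2^NN^{5/2}+M2^{N/2}\sqrt N\bigr)=o(M2^N)
\]
bits.

Pair up the blocks. Independently for each $x$ and each pair, let $g(x,\cdot)$ be $1$ on a random member of the pair and $0$ on the other. By Hoeffding's inequality, a fixed predictor agrees with $g$ on at least $55\%$ of the inputs with probability at most $\exp(-M2^N/400)$. By a union bound we can fix $g$ so that no predictor does. For every $x$, exactly half of the blocks have $g(x,q)=0$.

\paragraph{The lower bound.} Consider sequences that start from the empty word, append $x$ and $N$ zeros, and then append $R$ blocks, each followed by a query. They have at most $4N\le n$ operations. Suppose that an algorithm with error at most $1/3$ has expected cost at most $NR/100$ on each of them. We build a random predictor.

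Choose a tape and a uniform $i\in\{1,\dots,R\}$. For each $x$, choose $q_1,\dots,q_{i-1}$ independently and uniformly from the blocks with $g(x,\cdot)=0$. Let $\sigma_x$ be the state of the algorithm just before block $i$ if it is reached at cost at most $N^2$, and the initial state otherwise. The second case has probability at most $1/100$ by Markov's inequality. The tree for $q$ simulates appending $q$ as block $i$ and asking the query. If this needs more than $N/2$ probes and calls, the tree stops and outputs $1$. It depends only on $q$, $i$ and the tape.

Let $(x,q)$ be uniform. Given $g(x,q)=1$, the prediction is wrong with probability at most $1/3+1/100$. Given $g(x,q)=0$, the block $q$ is distributed as the $i$th of $R$ independent blocks with value $0$. Since $i$ is uniform, the expected cost of this block and its query is at most $N/100$. It exceeds $N/2$ with probability at most $1/50$. So the prediction is wrong with probability at most $1/3+1/100+1/50<0.37$.

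Some predictor therefore agrees with $g$ on more than $63\%$ of the inputs, a contradiction. Hence some sequence has expected cost above $NR/100=\Omega(n^2/\log n)$. A reduction from $\D$ to $\Or$ is an algorithm for $\D$ with an oracle for $\Or$, so no problem $\Or$ is complete. \qed

\part{Back to Worst-Case Time}\label{part:worst}

\section{Proof of Theorem~\ref{thm:parity}}

Assume that $\pOV$ has a relaxed randomized algorithm. Call an algorithm \emph{interruptible} if between consecutive probes it retains only polylogarithmically many bits outside its memory. Such an algorithm can be paused and resumed at polylogarithmic cost. A word-RAM algorithm is interruptible, since it suffices to save its registers.

A polynomial $p$ over $\F_2$ is the parity of its monomials, and each monomial is a clause. So the proof of Lemma~\ref{lem:dnf}, with $\pOV$ in place of $\OV$, shows that $\Eval(p)\in\aBPP$ whenever $p$ has polylogarithmic degree. That proof adds only counters, hardwired tables, a trie and majority votes. It therefore preserves interruptibility.

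\begin{lemma}\label{lem:smooth}
Let $p$ be a polynomial over $\F_2$ in $N=\poly(n)$ variables, of degree $d=\polylog(n)$, and let $H$ be polynomial. Then $\Eval(p)$ has an algorithm with horizon $H$ and error at most $1/10$ in which each operation has polylogarithmic expected cost. If the algorithm for $\pOV$ is interruptible, the cost can be made polylogarithmic in the worst case.
\end{lemma}

\begin{proof}
We record the flips in a log, and show the amortized algorithm only a uniformly random log.

\emph{The log.} Put $k=\lceil\log(N+1)\rceil$ and $\Delta=dk$. Let $\F=\F_{2^s}$ be the smallest binary field with more than $\Delta+1$ elements. Let $W$ be the least power of two with $W\ge N+H$. For $1\le i\le N$ with binary digits $i_1,\dots,i_k$ and for $e\in\F^k$, define $\chi_i(e)=\prod_{j=1}^k(1+e[j]+i_j)$. On Boolean vectors, $\chi_i$ is the indicator of the binary representation of $i$. In particular, $\chi_i(0)=0$. Put
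\[
G(e_1,\dots,e_{2W})=p\Bigl(\sum_t\chi_1(e_t),\dots,\sum_t\chi_N(e_t)\Bigr).
\]
This polynomial has degree at most $\Delta$. If its nonzero arguments list a sequence of flips leading from $0$ to $x$, then its value is $p(x)$.

A \emph{server} starts with all arguments zero. On its $j$th \emph{append} it receives a value for $e_j$ and returns the new value of $G$. Each of the $s$ bits of $G$ is a polynomial of degree at most $\Delta$ over $\F_2$ in the bits of the arguments. So a server can be built from $s$ amortized evaluation algorithms, each receiving at most $ks$ flips and one query per append. By majority votes we make its error at most $1/(100(\Delta+1))$ per append.

Any $2W$ appends have expected cost at most $2Wa$, for some $a=\polylog(n)$. Let $c_j$ be the expected cost of the $j$th append when the appended values are independent and uniform. Then $\sum_{j\le2W}c_j\le2Wa$.

\emph{Hiding the flips.} Run $\Delta+1$ servers, associated with distinct nonzero elements $\alpha\in\F$. To \emph{share} an entry $e$, choose a fresh uniform $\rho\in\F^k$ and append $e+\alpha\rho$ at server $\alpha$. Each server sees independent uniform values, whatever the entries are. After $j$ entries, the servers hold $\Delta+1$ values of the univariate polynomial
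\[
\alpha\mapsto G(e_1+\alpha\rho_1,\dots,e_j+\alpha\rho_j,0,\dots,0).
\]
Its degree is at most $\Delta$, so interpolation at $\alpha=0$ recovers $G(e_1,\dots,e_j,0,\dots,0)$.

\emph{Hiding the time.} During preprocessing, share $N$ entries, the $i$th being $i$ if $x_i=1$ and $0$ otherwise. Then choose $J$ uniformly from $\{0,\dots,W-1\}$ and share $J$ zero entries. Afterwards, share $i$ whenever $x_i$ is flipped, and answer queries by interpolation. The error is at most $1/100$. Let $Y_t$ be the cost of the $t$th flip at a given server. Since $N+t\le W$,
\[
\E Y_t=\frac1W\sum_{j=0}^{W-1}c_{N+j+t}\le2a .
\]
This proves the first statement.

\emph{Buffering} (as in \cite{BFH19}). If the servers are interruptible, give each a queue of pending appends. Let it make at most
\[
B=\lceil400\,a(\Delta+1)(\log H+2)\rceil
\]
probes per flip. If some server is behind when a query arrives, answer $0$.

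Suppose that a server is behind after flip $t$. Going back to the last time it was up to date, we find $j\le t$ such that the last $j$ appends cost more than $jB$. Let $j'$ be the least power of two with $j'\ge j$. Then the last $\min(j',t)$ appends cost more than $j'B/2$. For fixed $j'$, Markov's inequality bounds the probability of this by $4a/B$. There are at most $\log H+2$ values of $j'$ and $\Delta+1$ servers. So buffering adds at most $1/100$ to the error.
\end{proof}

We use the following theorem of Razborov and Smolensky \cite{Raz87,Smo87}. For every circuit of size $M\ge2$ and depth $d$ with NOT gates and unbounded fan-in AND and OR gates, there is a distribution on polynomials over $\F_2$ of degree $(O(\log M))^d$ that agrees with the circuit on each fixed input with probability at least $0.99$.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $\D\in\dPH$, fix a polynomial horizon, and take the circuits of Lemma~\ref{lem:ph}. Let $C(x,q)$ be the value on $x$ of the output gate named $q$. This is again a shallow circuit.

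Draw polynomially many polynomials from the Razborov--Smolensky distribution for $C$, their number being a power of two. By Hoeffding's inequality and a union bound over the $2^{\poly(n)}$ inputs, we can fix them so that on every input at least $98\%$ of them agree with $C$. Using $O(\log n)$ further variables $\omega$ for the index, combine them into one polynomial $p(x,q,\omega)$ of polylogarithmic degree.

Choose $\omega$ uniformly during preprocessing, and maintain $p$ by Lemma~\ref{lem:smooth}. To evaluate a gate, write its name into the variables $q$ and ask a query. On a fixed sequence of operations, each answer is wrong with probability at most $1/50+1/10$. A majority of $O(\log^2n)$ independent copies reduces this to $2^{-\log^2n}$.

Now run the procedure of Lemma~\ref{lem:ph} with these gate values. As in Lemma~\ref{lem:sub}, the run coincides with the ideal run except with probability $\poly(n)2^{-\log^2n}$. In the ideal run, an update of $\D$ causes a fixed sequence of polylogarithmically many operations, each of polylogarithmic expected cost. The exceptional event contributes $o(1)$ to the expectation, because the space is polynomial. In the interruptible case every operation has polylogarithmic cost on every run, so $\D\in\dBPP$.
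\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We use the standard reductions from OV (see \cite{AV14}). Take a source $s$, a node for each coordinate and a node for each vector. Join coordinate $i$ to vector $v_j$ if $v_j$ has a one in position $i$. Keep an edge from $s$ to $i$ exactly when $u_i=1$. If $\nu$ vectors are not orthogonal to $u$, then $s$ reaches $1+|u|+\nu$ nodes, where $|u|$ is the number of ones in $u$.

For flows, give these edges capacity $m$ and add an edge of capacity $1$ from each vector to a sink $t$. The maximum flow then has value $\nu$. In both cases a flip of $u$ is one edge update. Either algorithm would thus give a relaxed word-RAM algorithm for $\pOV$, and Theorem~\ref{thm:parity} would give $\dNP\subseteq\dBPP$.
\end{proof}

\end{document}
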